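\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ex}{ex}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{Integer colorings with no monochromatic solution\\ to the Sidon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Erd\H{o}s--Rothschild problem for the equation $a+b=c+d$: how many $r$-colorings can a subset of $[n]$ have in which every color class is a Sidon set? We determine the exponential growth rate of the maximum for all $r\le 10$ and for all multiples of $10$. In the latter case the maximum is $(10!/2)^{(r/10+o(1))\sqrt{n/8}}$. For every other $r$, we determine the coefficient of $\sqrt n$ in its logarithm to within $0.1$. The main tool is a sharp Br\'egman-type inequality for rectangular permanents. We also prove that the maximum number of $r$-edge-colorings of an $n$-vertex graph with no monochromatic $K_{2,s}$ is $r^{(1+o(1))\ex(n,K_{2,s})}$ if $r\in\{2,3\}$, and that this fails for all $r\ge4$.
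\end{abstract}

\section{Introduction}

The enumeration of structures with a forbidden substructure goes back to Erd\H{o}s, Kleitman and Rothschild \cite{EKR} for graphs, and to Cameron and Erd\H{o}s \cite{CE} for sets of integers. It is hardest for \emph{degenerate} patterns, whose extremal structures have density zero. The basic examples are $C_4$-free graphs \cite{KW,MS} and Sidon sets \cite{KLRS,ST2}. Very recently, Yang \cite{Y1,Y2} proved that there are $2^{(1+o(1))\ex(n,C_4)}$ $C_4$-free graphs on $[n]=\{1,\dots,n\}$ and $5^{(1/2+o(1))\sqrt n}$ Sidon subsets of $[n]$.

The colored version, due to Erd\H{o}s and Rothschild \cite{E}, asks for the structure with the largest number of $r$-colorings that avoid a monochromatic pattern. For cliques, Alon, Balogh, Keevash and Sudakov \cite{ABKS} showed that the Tur\'an graph is optimal for $r=2,3$ and not for $r\ge4$. Further cases are solved in \cite{PS}, and patterns with linear Tur\'an number are studied in \cite{HKL}. In the additive setting, monochromatic sums were treated in \cite{HJ,LSS} and rainbow sums in \cite{CJLWZ}. Li, Broersma and Wang \cite{LBW} solved the problem for rainbow 3-term arithmetic progressions, and their work was extended to longer progressions \cite{LWZ} and to rainbow Sidon-type equations \cite{LW}. In these rainbow problems the extremal sets are dense. The original monochromatic problem is different: for a translation-invariant equation, only sparse sets can be colored at all. We know of no earlier solution for the Sidon equation, or for a bipartite graph containing a cycle with $r\ge3$ colors.

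A set of integers is a \emph{Sidon set} if $a+b=c+d$ holds in it only when $\{a,b\}=\{c,d\}$. A map $\chi\colon A\to[r]$ is a \emph{Sidon $r$-coloring} if every color class is a Sidon set. Let $f_r(A)$ be the number of such colorings, and let $f_r(n)=\max_{A\subseteq[n]}f_r(A)$. The largest Sidon subset of $[n]$ has $(1+o(1))\sqrt n$ elements \cite{ET,Si}, and it can be colored arbitrarily. Together with Yang's count, this gives
\[
(\ln r-o(1))\sqrt n\le \ln f_r(n)\le \Big(\frac{(r-1)\ln5}{2}+o(1)\Big)\sqrt n .
\]
We show that the lower bound is tight only for $r=2$, and that the upper bound is never tight. For $2\le r\le10$, put
\[
t_r=\begin{cases}r-1,&r\le5,\\ r-2,&r\ge6,\end{cases}
\qquad c_r=\frac{1}{r\sqrt{t_r}}\ln\frac{r!}{(r-t_r)!},
\qquad c=c_{10}=\frac{\ln(10!/2)}{10\sqrt8}=0.509515\ldots
\]

\begin{theorem}\label{th:small}
For $2\le r\le10$, we have
\[
f_r(n)=\Big(\frac{r!}{(r-t_r)!}\Big)^{(1+o(1))\sqrt{n/t_r}}=e^{(rc_r+o(1))\sqrt n}.
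\]
\end{theorem}

For more colors, the best strategy is to use them in groups of ten.

\begin{theorem}\label{th:large}
If $r$ is a multiple of $10$, then
\[
f_r(n)=(10!/2)^{(r/10+o(1))\sqrt{n/8}}=e^{(cr+o(1))\sqrt n}.
\]
For every $r\ge10$ and large $n$, we have $(cr-0.1)\sqrt n\le\ln f_r(n)\le(cr+o(1))\sqrt n$.
\end{theorem}

We do not close the remaining gap when $r>10$ is not a multiple of $10$.

The upper bounds come from a reduction to permanents. For a $0/1$ matrix $Q$ with row set $X$ and column set $Y$, let $\per Q$ be the number of injections $M\colon X\to Y$ such that $Q_{x,M(x)}=1$ for all $x\in X$.

\begin{theorem}\label{th:per}
Every $0/1$ matrix $Q$ with column sums $(d_y)_{y\in Y}$ satisfies
\[
\per Q\le\exp\Big(c\sum_{y\in Y}\sqrt{d_y}\Big).
\]
If $Q$ has at most $r$ columns, where $2\le r\le10$, then $c$ can be replaced by $c_r$.
\end{theorem}

Equality holds for the all-ones $8\times10$ and $t_r\times r$ matrices, respectively. Other rectangular versions of Br\'egman's theorem, in terms of row sums, were studied by Ilinca and Kahn \cite{IK}.

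The same reduction works for graphs. Let $F(n,r,H)$ be the maximum, over $n$-vertex graphs, of the number of $r$-edge-colorings with no monochromatic $H$. Clearly $F(n,r,H)\ge r^{\ex(n,H)}$. The dichotomy found in \cite{ABKS} for cliques also holds, on the exponential scale, for $C_4=K_{2,2}$ and for every $K_{2,s}$.

\begin{theorem}\label{th:graph}
Let $s\ge2$. For $r\in\{2,3\}$, we have $F(n,r,K_{2,s})=r^{(1+o(1))\ex(n,K_{2,s})}$. For $r\ge4$, we have $F(n,r,K_{2,s})\ge (r-1)^{(\sqrt2-o(1))\ex(n,K_{2,s})}$, where $(r-1)^{\sqrt2}>r$.
\end{theorem}

A 2-coloring is determined by one color class, so the case $r=s=2$ also follows from \cite{Y1}. Our proofs do not use \cite{Y1,Y2}. Our lower bounds are colored versions of the blow-up constructions of Saxton and Thomason \cite{ST2} and of Morris and Saxton \cite{MS}.

Section~\ref{sec:pre} collects the tools that we need. Theorem~\ref{th:per} is proved in Section~\ref{sec:per}, and Theorems~\ref{th:small} and~\ref{th:large} in Section~\ref{sec:sidon}. Section~\ref{sec:graph} deals with graphs.

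\section{Notation and preliminaries}\label{sec:pre}

For a hypergraph $\cH$, let $e(\cH)$ be its number of edges, and let $\Delta_j(\cH)$ be the largest number of edges containing a common $j$-set. We use the container method of \cite{BMS,ST} in the following form.

\begin{theorem}[{\cite[Corollary 3.6]{ST}}]\label{th:HCT}
Let $\cH$ be a $k$-uniform hypergraph with $N$ vertices and average degree $d>0$. Suppose that $0<\alpha<1/2$, $0<\tau<1/(200k!^2k)$ and
\[
2^{\binom k2-1}\sum_{j=2}^k2^{-\binom{j-1}2}\frac{\Delta_j(\cH)}{d\tau^{j-1}}\le\frac{\alpha}{12k!}.
\]
Then there is a family $\cC$ of vertex sets such that every independent set lies in a member of $\cC$, every $C\in\cC$ has $e(\cH[C])\le\alpha e(\cH)$, and $\log_2|\cC|\le1000k!^3kN\tau\log_2(1/\alpha)\log_2(1/\tau)$.
\end{theorem}

Taking $\tau$ small in terms of $k$ and $\alpha$, and using $\Delta_j\le\Delta_2$, we obtain the following.

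\begin{lemma}\label{le:cont}
For all $k\ge2$ and $0<\alpha<1/2$ there is $\beta>0$ with the following property. If $\cH$ is a $k$-uniform hypergraph on $N$ vertices with $0<\Delta_2(\cH)\le\beta e(\cH)/N$, then there is a family of at most $2^{\alpha N}$ sets, each spanning at most $\alpha e(\cH)$ edges, such that every independent set lies in one of them.
\end{lemma}

\begin{theorem}[Br\'egman \cite{Br}]\label{th:Br}
A square $0/1$ matrix with positive column sums $d_y$ has permanent at most $\prod_y(d_y!)^{1/d_y}$.
\end{theorem}

The next inequality is a special case of one due to Finner \cite{Fi}.

\begin{lemma}\label{le:CS}
Let each vertex $x$ of a loopless multigraph carry a real function $T_x$ of the colors, taken from $[r]$, of the edges at $x$. Then the sum of $\prod_xT_x$ over all $r$-colorings of the edges is at most $\prod_x\|T_x\|_2$, where $\|T_x\|_2^2$ is the sum of the squares of the values of $T_x$.
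\end{lemma}

\begin{proof}
Merge two vertices $x,y$ by summing $T_xT_y$ over the colors of all edges between them. No loop is created, and by Cauchy--Schwarz the new function has norm at most $\|T_x\|_2\|T_y\|_2$. Repeat until one vertex remains.
\end{proof}

\section{Proof of Theorem~\ref{th:per}}\label{sec:per}

For an integer $d\ge1$ and real $q>d-1$, put
\[
L_d(q)=\sum_{j=0}^{d-1}\ln(q-j),\qquad \theta_d=\max_{q>d-1}\frac{L_d(q)}q,\qquad g_d=\frac{L_d(d+2)}{d+2}.
\]
Thus $c=g_8/\sqrt8$. The function $qL_d'(q)-L_d(q)$ is strictly decreasing. The maximum is attained at its unique zero $q_d$, and $\theta_d=L_d'(q_d)$. Let $\mu_1=0$ and $\mu_d=(L_d(q_d)-d)/(d-1)$ for $d\ge2$. We begin with the numerical estimates.

\begin{proposition}\label{prop:num}
\begin{itemize}
\item[{\rm(i)}] The following values (rounded to six places) and bounds hold.
\[
\begin{array}{c|c|l||c|c|l}
d&g_d&\theta_d-g_d\le&d&g_d&\theta_d-g_d\le\\\hline
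1&0.366204&0.0021&6&1.238932&0.00011\\
2&0.621227&0.0012&7&1.345409&0.00006\\
3&0.818869&0.00064&8&1.441127&0.000025\\
4&0.981017&0.00035&9&1.528106&0.000011\\
5&1.118859&0.00020&&&
\end{array}
\]
\item[{\rm(ii)}] Let $\xi=4.4\cdot10^{-5}$. If $1\le d<100$ and $d\ne8$, then $\theta_d\le c\sqrt d-\xi d$.
\item[{\rm(iii)}] For all integers $1\le m\le q\le14$, we have $L_m(q)/m\le g_8q/8+\mu_8(1-m/8)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $\delta=g_d-\sum_{j=3}^{d+2}j^{-1}$, which is positive for $d\le9$, and let $K=\sum_{j=3}^{d+2}j^{-2}$. Write $q=d+2-z$. If $z\le0$, then $L_d(q)-g_dq\le\delta z\le0$ by concavity. If $z>0$, then $L_d(q)-g_dq\le\delta z-Kz^2/2$, because $L_d''$ is increasing. This bound is at most $\delta^2/(2K)$, and it is positive only when $z<2\delta/K$. Hence
\[
\theta_d-g_d\le\frac{\delta^2}{2K(d+2-2\delta/K)},
\]
which gives the table.

(ii) For $d\le9$, use (i). The closest case is $\theta_9<1.52812<3c-9\xi$. For larger $d$, the identity $L_d(q)=\ln q+L_{d-1}(q-1)$ gives
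\[
\theta_d\le\theta_{d-1}+\max_{q>0}\frac{\ln q-\theta_{d-1}}q=\theta_{d-1}+e^{-1-\theta_{d-1}}.
\]
The right side is increasing in $\theta_{d-1}$. By induction, it suffices to check that
\[
e^{-1-c\sqrt{d-1}+\xi d}+\xi\le \frac c{2\sqrt d}\qquad(10\le d<100).
\]
The function $(2\sqrt d/c)e^{-1-c\sqrt{d-1}}$ decreases for $d\ge10$ and is less than $0.9903$ at $d=10$. Also $e^{\xi d}<1.0045$ and $2\xi\sqrt d/c<0.0018$. Since $0.9903\cdot1.0045+0.0018<1$, the inequality holds.

(iii) The function $qL_8'(q)-L_8(q)$ is positive at $9.95$ and negative at $9.97$. As $\mu_8=(q_8\theta_8-8)/7$, we get $0.113<\mu_8/8<0.1138$. Put $\kappa=g_8/8=0.1801408\ldots$, and let $V_m$ be the maximum of $L_m(q)/m-\kappa q$ over integers $q\ge m$. Comparing consecutive values of $q$ shows that it is attained at $q=\lfloor m/(1-e^{-\kappa m})\rfloor$. This gives
\[
\begin{array}{c|ccccccc}
m&1&2&3&4&5&6&7\\
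q&6&6&7&7&8&9&9\\
V_m\le&0.711&0.620&0.522&0.423&0.322&0.214&0.109\\\hline
m&8&9&10&11&12&13&14\\
q&10&11&11&12&13&14&15\\
V_m\le&0&-0.11386&-0.231&-0.344&-0.462&-0.584&-0.709
\end{array}
\]
where $V_8=0$ exactly. So $V_m\le0.113(8-m)$ for $m\le8$, and $V_m\le-0.1138(m-8)$ for $9\le m\le14$. In both cases $V_m\le\mu_8(1-m/8)$.
\end{proof}

View $Q$ as a bipartite graph between $X$ and $Y$. Assume that $\per Q>0$ and that no column is zero. Let $M$ be a uniformly random injection counted by $\per Q$, and put
\[
\pi_{xy}=\mathbb P(M(x)=y),\qquad p_y=\sum_x\pi_{xy}.
\]
Following Radhakrishnan \cite{Ra}, we reveal $M$ in a uniformly random order of the rows, independent of $M$. Let $H_x$ be the conditional entropy of $M(x)$ given the images of the earlier rows, averaged over the order. By the chain rule, $\ln\per Q=\sum_xH_x$. Call a column \emph{available} to $x$ if it is not the image of an earlier row.

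We need two bounds on $H_x$. The first uses edge marginals, as in \cite{AR,CK}. The second is Radhakrishnan's bound with unmatched columns allowed.

\begin{lemma}\label{le:ent}
For every row $x$, the following hold.
\begin{itemize}
\item[{\rm(i)}] $\displaystyle H_x\le\sum_{y\in N(x)}\Big(\frac{\theta_{d_y}}{d_y}+\mu_{d_y}\Big(\pi_{xy}-\frac{p_y}{d_y}\Big)\Big)$.
\item[{\rm(ii)}] $H_x\le\mathbb E\,[L_m(q)/m]$, where $q=|N(x)|$ and $m=|N(x)\cap M(X)|$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $y\in N(x)$, let $j_y$ be the number of neighbors of $y$ that precede $x$, and put $w_y=1/(q_{d_y}-j_y)$. The conditional law $P$ of $M(x)$ is supported on available columns, and $P(y)\ln(w_y/P(y))\le w_y-P(y)$. Therefore
\[
H_x\le\sum_{y\in N(x)}\mathbb E\big[w_y\mathbf 1_{\{y\text{ available}\}}-(1+\ln w_y)\mathbf 1_{\{M(x)=y\}}\big].
\]
If $d_y=1$, then $w_y=1/e$, and the term of $y$ equals $1/e=\theta_1$. Suppose that $d=d_y\ge2$, and write $L=L_d(q_d)$, $\pi=\pi_{xy}$ and $p=p_y$. The variable $j_y$ is uniform on $\{0,\dots,d-1\}$. Given $j_y=j$, the column $y$ is available with probability $1-j(p-\pi)/(d-1)$. We have $\sum_j1/(q_d-j)=\theta_d$ and $\sum_jj/(q_d-j)=q_d\theta_d-d=L-d$. So the term of $y$ equals
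\[
\frac{\theta_d}d-\frac{(p-\pi)(L-d)}{d(d-1)}+\pi\Big(\frac Ld-1\Big)=\frac{\theta_d}d+\mu_d\Big(\pi-\frac pd\Big).
\]

(ii) The quantity $H_x$ is at most the expected logarithm of the number of available neighbors of $x$. Given $M$, the position of $x$ among the $m$ rows mapped into $N(x)$ is uniform. So this number is uniform on $\{q-m+1,\dots,q\}$.
\end{proof}

For each column $y$, we have $\sum_{x\in N(y)}(\pi_{xy}-p_y/d_y)=0$. Summing (i) over the rows therefore gives
\begin{equation}\label{eq:theta}
\ln\per Q\le\sum_y\theta_{d_y}.
\end{equation}
This falls just short of Theorem~\ref{th:per}, since $\theta_8>g_8$. The loss is recovered by using (ii) for the rows whose neighbors all have degree $8$.

\begin{proof}[Proof of Theorem~\ref{th:per}]
Suppose that the first assertion fails, and let $Q$ be a counterexample with $|X|+|Y|$ minimal. Then $\per Q>0$ and no column is zero. Put $\Phi=c\sum_y\sqrt{d_y}$.

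First, every $d_y$ is less than $100$. Indeed, split the injections according to which row, if any, is mapped to $y$. By minimality, $\per Q\le(1+d_y)e^{\Phi-c\sqrt{d_y}}$, which is at most $e^\Phi$ if $d_y\ge100$.

Second, every row $x$ has at most $14$ neighbors of degree $8$. To see this, put $a_d=c(\sqrt d-\sqrt{d-1})$ and $b_d=e^{-c\sqrt{d-1}}$. Expanding along $x$ and using minimality gives
\[
\per Q\le e^\Phi\Big(\sum_{y\in N(x)}b_{d_y}\Big)\exp\Big(-\sum_{y\in N(x)}a_{d_y}\Big).
\]
With $z=\sqrt{d-1}$, we have $b_d/a_d\le(2z+1)e^{-cz}/c\le2e^{c/2-1}/c^2<3.7<15b_8$. Suppose that $x$ has $15$ neighbors of degree $8$, and let $\sigma$ be the sum of $a_{d_y}$ over its other neighbors. Then
\[
e^{-\Phi}\per Q\le15b_8(1+\sigma)e^{-15a_8-\sigma}\le15b_8e^{-15a_8}<0.97,
\]
a contradiction.

We now claim that every row $x$ satisfies
\begin{equation}\label{eq:row}
H_x\le\sum_{y\in N(x)}\Big(\frac c{\sqrt{d_y}}+\mu_{d_y}\Big(\pi_{xy}-\frac{p_y}{d_y}\Big)\Big).
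\end{equation}
If some neighbor of $x$ has degree other than $8$, then Proposition~\ref{prop:num}(i) and (ii) give
\[
\sum_{y\in N(x)}\Big(\frac{\theta_{d_y}}{d_y}-\frac c{\sqrt{d_y}}\Big)\le14\cdot\frac{0.000025}8-\xi<0,
\]
and \eqref{eq:row} follows from Lemma~\ref{le:ent}(i). Otherwise $q=|N(x)|\le14$, and Lemma~\ref{le:ent}(ii) and Proposition~\ref{prop:num}(iii) give $H_x\le g_8q/8+\mu_8(1-\mathbb Em/8)$. This is \eqref{eq:row}, because $g_8/8=c/\sqrt8$, $\sum_y\pi_{xy}=1$ and $\sum_{y\in N(x)}p_y=\mathbb Em$. Summing \eqref{eq:row} over $x$ gives $\ln\per Q\le\Phi$, a contradiction.

It remains to prove the second assertion for $r\le9$. Delete the zero columns. We may assume that $Q$ has $t$ rows and $q$ columns with $1\le t\le q\le r$. Put $u_d=\ln((d+1)!)/((d+1)\sqrt d)$. To four places,
\[
\begin{array}{c|cccccccc}
r&2&3&4&5&6&7&8&9\\\hline
c_r&0.3466&0.4223&0.4587&0.4787&0.4905&0.5004&0.5058&0.5085\\
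u_{r-1}&0.3466&0.4223&0.4587&0.4787&0.4904&0.4972&0.5010&0.5029
\end{array}
\]
and $c_r=u_{r-1}$ exactly for $r\le5$. Thus $u_d\le c_r$ for all $d\le r-1$.

If $q=t$, apply Theorem~\ref{th:Br} and use $\ln(d!)/d=u_{d-1}\sqrt{d-1}\le c_r\sqrt d$ for $2\le d\le r$. If $q=t+1$, add a row of ones. This does not change the permanent, and Theorem~\ref{th:Br} gives $\ln\per Q\le\sum_yu_{d_y}\sqrt{d_y}$, as required.

Finally, let $q\ge t+2$, so that every $d_y\le r-2$. We use \eqref{eq:theta} and Proposition~\ref{prop:num}(i). For $r\le5$, we have $\theta_d\le c_r\sqrt d$ for all $d\le r-2$. For $6\le r\le9$, we have
\[
\theta_{r-2}\le c_r\sqrt{r-2}+0.0004\quad\text{and}\quad\theta_d\le c_r\sqrt d-0.006\quad(d\le r-3).
\]
As there are at most nine columns, we are done unless every column sum is $r-2$. In that case $Q$ is the all-ones $(r-2)\times r$ matrix, for which equality holds.
\end{proof}

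\section{Proofs of Theorems~\ref{th:small} and~\ref{th:large}}\label{sec:sidon}

We start with the construction.

\begin{proposition}\label{prop:lower}
Let $r=r_1+\dots+r_k$ and $1\le m_j\le r_j$ for all $j$. Then
\[
\ln f_r(n)\ge\Big(\sum_{j=1}^k\frac1{\sqrt{m_j}}\ln\frac{r_j!}{(r_j-m_j)!}-o(1)\Big)\sqrt n.
\]
\end{proposition}

\begin{proof}
Choose primes $p_j=(1-o(1))\sqrt{n/m_j}$ with $N_j=p_j^2+p_j+1\le n/m_j$. By Singer's theorem \cite{Si}, the group $\mathbb Z_{N_j}$ contains a Sidon set of size $p_j+1$. Let $D_j$ be a uniformly random translate of it, chosen independently for each $j$. Replace each $a\in D_j$ by its \emph{fiber}, the set of $m_j$ integers in $[m_jN_j]$ congruent to $a$, and let $A_j$ be the union of these fibers.

Each integer lies in $A_j$ with probability $O(n^{-1/2})$, so $\mathbb E|A_i\cap A_j|=O(1)$ for $i\ne j$. Hence, for some choice of the translates, we can make the sets $A_j$ disjoint by deleting $O(1)$ fibers. Reserve $r_j$ colors for $A_j$, and color each of its fibers injectively. A solution of $a+b=c+d$ inside a color class is trivial modulo $N_j$. It is then trivial in $\mathbb Z$, since the class meets each fiber at most once.
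\end{proof}

The next lemma shows that every colorable set splits into small blocks that behave like these fibers.

\begin{lemma}\label{le:struct}
For all $r\ge2$ and $0<\eps<1/10$ there is $K$ such that the following holds for large $n$. If $A\subseteq[n]$ and $f_r(A)>0$, then there are disjoint subsets of $A$, called blocks, and a family $\cC$ of at most $2^{\eps\sqrt n}$ subsets of $A$ with the following properties.
\begin{itemize}
\item[{\rm(i)}] For every Sidon $r$-coloring $\chi$ of $A$, there are $C_1,\dots,C_r\in\cC$ and $W\subseteq A$ with $|W|\le K$ such that every $x\in A\setminus W$ lies in a block and in $C_{\chi(x)}$, and $\chi$ is injective on $B\setminus W$ for every block $B$.
\item[{\rm(ii)}] Every $C\in\cC$ satisfies $\sum_B\sqrt{|B\cap C|}\le(1+8\eps)\sqrt n$, where the sum is over all blocks.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a Sidon $r$-coloring $\chi_0$ of $A$. A Sidon subset of $[n]$ has at most $2\sqrt n$ elements, so $|A|\le2r\sqrt n$. Let $E(A)=\|\widehat{\mathbf 1_A}\|_4^4$ be the number of solutions of $a+b=c+d$ in $A^4$. Each color class $S$ has $E(S)\le2|S|^2\le8n$, so the triangle inequality gives $E(A)\le8r^4n$.

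For an isometry $\sigma$ of $\mathbb Z$, that is, a translation or a reflection, let $\rho(\sigma)=|\{x\in A:\sigma x\in A\}|$. Then
\begin{equation}\label{eq:energy}
\sum_\sigma\rho(\sigma)^2=2E(A)\le16r^4n.
\end{equation}
Let $\beta$ be given by Lemma~\ref{le:cont} for $k=4$ and $\alpha=\eps^2/(8r^4)$, and put $\eta=\beta\eps^2/(4r)$. Call $\sigma$ \emph{popular} if $\rho(\sigma)\ge\eta\sqrt n$. This property is preserved by inversion. By \eqref{eq:energy}, there are $O(1)$ popular isometries. Here and below, implied constants depend only on $r$ and $\eps$.

\emph{The blocks.} Let $\Gamma$ be the set of non-identity products of at most $r$ popular isometries, so $|\Gamma|=O(1)$. For a Sidon $r$-coloring $\chi$, let $W(\chi)$ be the set of $x\in A$ such that, for some $\sigma\in\Gamma$, the point $\sigma x$ lies in $A\setminus\{x\}$ and has the same color as $x$. For a Sidon set $S$ and a non-identity isometry $\sigma$, at most two $x\in S$ have $\sigma x\in S\setminus\{x\}$. Hence $|W(\chi)|\le2r|\Gamma|$.

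Put $A'=A\setminus W(\chi_0)$, and join two distinct points of $A'$ if a popular isometry maps one to the other. The blocks are the components of this graph. In a connected set of at most $r+1$ points, any two are related by an element of $\Gamma$, so they have different colors under $\chi_0$. Thus every block has at most $r$ points. For the same reason, every Sidon $r$-coloring $\chi$ is injective on $B\setminus W(\chi)$ for each block $B$.

\emph{The containers.} A \emph{quadruple} is a set of four distinct integers of the form $\{x,x+h,z,z+h\}$. The isometries that map two of its points onto the other two are the translations by $\pm h$ and $\pm(z-x)$, and the reflection $v\mapsto x+z+h-v$. Call the quadruple \emph{generic} if none of these is popular. Let $\cH$ be the hypergraph of generic quadruples in $A'$. Then $e(\cH)\le8r^4n$.

If a generic quadruple contains $x$ and $y$, then its other two points have the form $z,\sigma z$, where $\sigma$ is one of the two isometries with $\sigma x=y$, and $\sigma$ is not popular. Hence $\Delta_2(\cH)\le2\eta\sqrt n$. If $e(\cH)\le\eps^2n$, let $\cC=\{A'\}$. Otherwise $\Delta_2(\cH)\le\beta e(\cH)/|A'|$, and we take $\cC$ from Lemma~\ref{le:cont}. In both cases $|\cC|\le2^{\eps\sqrt n}$, and each $C\in\cC$ spans at most $\eps^2n$ generic quadruples. Sidon subsets of $A'$ are independent in $\cH$, so (i) holds with $W=W(\chi_0)\cup W(\chi)$.

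\emph{Proof of} (ii). Fix $C\in\cC$. For $x\in C$, let $B(x)$ be its block and put $w(x)=|B(x)\cap C|^{-1/2}$. Put $w=0$ outside $C$. We must bound $\sum_xw(x)=\sum_B\sqrt{|B\cap C|}$.

Discard a pair $\{x,x+h\}\subseteq C$, where $h\ge1$, if the translation by $h$ is popular, or if the pair lies in a 3-term progression of $A$, or if it lies in a generic quadruple of $C$. The first rule discards $O(\sqrt n)$ pairs. The number of 3-term progressions in $A$ is at most $\sum_{y\in A}\rho(v\mapsto2y-v)$, which is $O(n^{3/4})$ by \eqref{eq:energy} and Cauchy--Schwarz. So at most $7\eps^2n$ pairs are discarded in total.

Fix $h$, and suppose that $k\ge1$ pairs with difference $h$ remain, one of them being $\{x,x+h\}$. These pairs are disjoint. Any other one forms with $\{x,x+h\}$ a quadruple that is not generic. Since the translation by $h$ is not popular, a popular isometry maps $\{x,x+h\}$ onto that pair. Thus each of the $k$ pairs has one point in $B(x)$ and the other in $B(x+h)$. It follows that $k\le\min(|B(x)\cap C|,|B(x+h)\cap C|)$, and the $k$ pairs contribute $kw(x)w(x+h)\le1$ to
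\[
R(h):=\sum_zw(z)w(z+h).
\]
As $w\le1$, we conclude that $\sum_{h\ge1}\max(R(h)-1,0)\le7\eps^2n$.

We finish with a weighted form of the argument of Erd\H{o}s and Tur\'an \cite{ET}. Let $u=\lceil\eps n\rceil$ and $\varphi(z)=\sum_{j=1}^uw(z-j)$. This function is supported on at most $n+u$ integers, so
\[
\frac{u^2(\sum_xw(x))^2}{n+u}\le\sum_z\varphi(z)^2=u\sum_xw(x)^2+2\sum_{h=1}^{u-1}(u-h)R(h)\le u|A|+u^2+14u\eps^2n.
\]
Hence $(\sum_xw(x))^2\le(1+\eps)(1+14\eps+o(1))n\le(1+8\eps)^2n$.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{th:small} and~\ref{th:large}]
Let $c^*=c_r$ if $r\le10$, and $c^*=c$ otherwise. Fix $\eps$, let $A\subseteq[n]$ have $f_r(A)>0$, and apply Lemma~\ref{le:struct}. There are at most $2^{r\eps\sqrt n}n^{O(1)}$ ways to choose $C_1,\dots,C_r$, the set $W$ and the colors on $W$.

Given these, let $Q_B$ be the matrix with rows $B\setminus W$ and columns $[r]$ whose $(x,i)$ entry is $1$ exactly when $x\in C_i$. Its $i$th column sum is at most $|B\cap C_i|$. By Theorem~\ref{th:per}, the number of ways to complete the coloring is at most
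\[
\prod_B\per Q_B\le\exp\Big(c^*\sum_{i=1}^r\sum_B\sqrt{|B\cap C_i|}\Big)\le e^{c^*r(1+8\eps)\sqrt n}.
\]
Since $\eps$ is arbitrary, $\ln f_r(n)\le(c^*r+o(1))\sqrt n$.

Proposition~\ref{prop:lower} gives a matching lower bound for $r\le10$, with one group and $m_1=t_r$. It also does so when $10\mid r$, with $r_j=10$ and $m_j=8$ for all $j$. For general $r\ge10$, take $m_j=r_j-2$. A group of size $q$ then loses $cq-\ln(q!/2)/\sqrt{q-2}$ against the upper bound. For $q=7,\dots,14$, this loss is at most
\[
0.065,\quad0.030,\quad0.009,\quad0,\quad0.002,\quad0.013,\quad0.034,\quad0.062,
\]
respectively. Every $r\ge10$ is a sum of tens and one of $10$, $11$, $12$, $13$, $14$, $7+8$, $8+8$, $8+9$, $9+9$, $9+10$. The total loss is at most $0.095$.
\end{proof}

\section{Edge-colorings with no monochromatic $K_{2,s}$}\label{sec:graph}

F\"uredi \cite{Fu} proved that $\ex(n,K_{2,s})=(\frac12\sqrt{s-1}+o(1))n^{3/2}$. In a graph, each edge will belong to two blocks, one at each end. Theorem~\ref{th:per} is therefore replaced by a bound on list edge-colorings.

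\begin{lemma}\label{le:list}
Let $r\in\{2,3\}$, and let each edge of a simple graph have a list of colors contained in $[r]$. Let $d_i(x)$ be the number of edges at $x$ whose list contains $i$. Then the number of proper edge-colorings from the lists is at most $\prod_xb(x)$, where $b(x)=r^{\frac1{2r}\sum_i\sqrt{d_i(x)}}$.
\end{lemma}

\begin{proof}
Assume that such a coloring exists, so all degrees are at most $r$. Let $T_x$ be the indicator function of the proper list colorings of the edges at $x$. Then $\|T_x\|_2^2$ is the permanent of a matrix with column sums $d_i(x)$. For $r=2$, Theorem~\ref{th:per} gives $\|T_x\|_2\le b(x)$, and Lemma~\ref{le:CS} finishes the proof.

Let $r=3$. Deleting an edge whose list has one color neither decreases the count nor increases the bound, so assume that all lists have at least two colors. Call a vertex \emph{special} if it has degree two and both of its lists are $[3]$. We check that $\|T_x\|_2\le b(x)$ for every other vertex.
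\begin{itemize}
\item For degree one, this is $\ell\le3^{\ell/3}$ for $\ell\in\{2,3\}$.
\item For degree two, the pair $(\|T_x\|_2^2,\sum_i\sqrt{d_i(x)})$ is $(4,1+2\sqrt2)$, $(3,2+\sqrt2)$ or $(2,2\sqrt2)$, and each satisfies the bound.
\item For degree three, use Theorem~\ref{th:Br} and $(d!)^{1/d}\le3^{\sqrt d/3}$ for $d\le3$.
\end{itemize}

At a special vertex, $b(x)=3^{1/\sqrt2}>2.17$, and $T_x$ is the $3\times3$ matrix $J-I$, with eigenvalues $2,-1,-1$. The special vertices induce cycles and paths. A cycle of length $j$ is a component, and has $2^j+2(-1)^j\le2.17^j$ colorings. Replace each path of $j\ge2$ special vertices by one vertex carrying $(J-I)^j$, whose norm is $\sqrt{4^j+2}\le2.17^j$. Merge each remaining special vertex into one of its two distinct neighbors. This applies $J-I$ to one argument of the neighbor's function, and multiplies its norm by at most $2$. No loops arise, so Lemma~\ref{le:CS} gives the result.
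\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:graph}]
For $r\ge4$, take an extremal $K_{2,s}$-free graph on $\lfloor n/2\rfloor$ vertices. Replace each vertex by two copies and each edge by a $K_{2,2}$, and color each $K_{2,2}$ properly. There are more than $(r-1)^4$ choices for each. In any one color, two copies of a vertex have no common neighbor, and any other two vertices have at most $s-1$. So no $K_{2,s}$ is monochromatic. Since $\ex(\lfloor n/2\rfloor,K_{2,s})=(2^{-3/2}+o(1))\ex(n,K_{2,s})$, the lower bound follows.

Now let $r\in\{2,3\}$. Call an $r$-edge-coloring \emph{valid} if it has no monochromatic $K_{2,s}$, and let $G$ be an $n$-vertex graph with a valid coloring $\chi_0$. Write $a(u,v)$ for the number of common neighbors of $u$ and $v$, so that $a(u,u)$ is the degree of $u$. The sum $\sum_{u,v}a(u,v)^2$ is the fourth power of the Schatten 4-norm of the adjacency matrix. For a $K_{2,s}$-free graph it is at most $(s-1)^2n^2+sn^2\le s^2n^2$. By the triangle inequality,
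\begin{equation}\label{eq:schatten}
\sum_{u,v}a(u,v)^2\le Kn^2,\qquad\text{where }K=r^4s^2.
\end{equation}
In particular, $e(G)\le\sqrt Kn^{3/2}$. Fix a small $\eps>0$ and put $D=K/\eps$. Choose $\eta$ small in terms of $s$ and $\eps$, and then $m$ large in terms of $s$, $\eps$ and $\eta$.

\emph{The blocks.} Call two distinct vertices $v,v'$ a \emph{popular} pair if $a(v,v')\ge\eta\sqrt n$. Call a vertex \emph{crowded} if it lies in more than $m$ popular pairs. By \eqref{eq:schatten}, there are at most $Kn/(\eta^2m)$ crowded vertices. By \eqref{eq:schatten} and Cauchy--Schwarz, at most $Kn^{3/2}/(\eta\sqrt m)\le\eps n^{3/2}$ edges meet them.

Let $P$ be the graph of popular pairs on the other vertices. Only $O(n)$ pairs are at distance at most $r$ in $P$. For a valid coloring $\chi$, let $W(\chi)$ consist of the edges of all monochromatic paths $vuv'$ whose ends form such a pair. Each pair has at most $r(s-1)$ such paths, so $|W(\chi)|=O(n)$.

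Obtain $G'$ from $G$ by deleting $W(\chi_0)$ and all edges at crowded vertices. For each vertex $u$ and each component $Z$ of $P[N_{G'}(u)]$, call $\{uv:v\in Z\}$ a \emph{block at $u$}. As in Lemma~\ref{le:struct}, each block $B$ has at most $r$ edges, and every valid $\chi$ is injective on $B\setminus W(\chi)$.

\emph{The containers.} Let $\cH$ be the $2s$-uniform hypergraph on $E(G')$ whose edges are the copies of $K_{2,s}$ with parts $\{u,u'\}$ and $T$, where $a(u,u')\le D$ and $T$ contains no popular pair. Then $e(\cH)\le D^sn^2$. Two edges of such a copy either cover both $u$ and $u'$, or have the form $uv,uv'$ with $a(v,v')<\eta\sqrt n$. Hence $\Delta_2(\cH)\le(4+\eta\sqrt n)D^s$.

If $e(\cH)\le\eps n^2/D$, let $\cC=\{E(G')\}$. Otherwise Lemma~\ref{le:cont} applies with $\alpha=\eps/D^{s+1}$, because $\eta$ is small. In both cases we obtain a family $\cC$ of at most $2^{\eps n^{3/2}}$ subgraphs of $G'$, each spanning at most $\eps n^2/D$ edges of $\cH$, such that every $K_{2,s}$-free subgraph of $G'$ lies in one of them.

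Fix $C\in\cC$. For $uv\in C$, put $w(u,v)=|B\cap C|^{-1/2}$, where $B$ is the block at $u$ containing $uv$. Put $w(u,v)=0$ otherwise, and let $R(u,u')=\sum_vw(u,v)w(u',v)$. We bound the sum of $R(u,u')$ over ordered pairs.
\begin{itemize}
\item Pairs with $u=u'$ contribute at most $2e(G)=o(n^2)$.
\item Pairs with $a(u,u')>D$ contribute at most $Kn^2/D=\eps n^2$.
\item Among the rest, consider the pairs whose common neighbors in $C$ induce at least $s$ components in $P$. Each gives an edge of $\cH[C]$, and each edge arises from at most four ordered pairs. These pairs contribute at most $4\eps n^2$.
\item For any remaining pair there are at most $s-1$ components. The edges from $u$ to one component $Z$ lie in a single block, and the same holds for $u'$. So $\sum_{v\in Z}w(u,v)w(u',v)\le1$, and $R(u,u')\le s-1$.
\end{itemize}
By Cauchy--Schwarz,
\begin{equation}\label{eq:cherry}
\sum_B\sqrt{|B\cap C|}=\sum_{u,v}w(u,v)\le\Big(n\sum_{u,u'}R(u,u')\Big)^{1/2}\le(\sqrt{s-1}+3\eps)n^{3/2}.
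\end{equation}

\emph{Counting.} To specify a valid coloring $\chi$, first choose $C_1,\dots,C_r\in\cC$ containing its color classes in $G'$, the set $W(\chi)$, and the colors on $W(\chi)$ and outside $G'$. There are $2^{O(\eps)n^{3/2}+O(n\ln n)}$ choices.

Regard the blocks as vertices, and let each remaining edge $e$ join the two blocks containing it, with list $\{i:e\in C_i\}$. This graph is simple, and $\chi$ is a proper list edge-coloring of it. By Lemma~\ref{le:list} and \eqref{eq:cherry}, there are at most $r^{\frac12(\sqrt{s-1}+3\eps)n^{3/2}}$ such colorings. Letting $\eps\to0$ completes the proof of Theorem~\ref{th:graph}.
\end{proof}

\end{document}
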